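\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{lemmaA}{Lemma A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Drag estimates for the linearized Boltzmann equation\\ between nearly touching bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the singular part of the drag on a rigid body close to a wall, for the steady linearized Boltzmann equation in dimension three, uniformly in the mean free path. This proves the log--log law predicted by Sundararajakumar and Koch, and shows that its coefficient doubles when the distance tends to zero at a fixed mean free path.
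\end{abstract}

\section{Introduction}

We study the force exerted by a rarefied gas on a rigid body which moves slowly near a wall. Let $\Omega$ and $D_0$ be bounded domains in $\R^3$ with smooth boundaries, such that $0\in\partial D_0\cap\partial\Omega$ and $\overline{D}_0\setminus\{0\}\subset\Omega$. Write $x=(x',x_3)$. We assume that, near the origin, $D_0=\{x_3>h_1(x')\}$ and $\Omega=\{x_3>h_2(x')\}$, where
\begin{equation}\label{geom}
h_i(0)=0,\quad \nabla h_i(0)=0,\quad A:=\nabla^2(h_1-h_2)(0)\ \mbox{ is positive definite}.
\end{equation}
For a small $\eps_0$ and $0<\eps\le\eps_0$, the body and the gas occupy
$$D:=D_0+\eps e_3,\qquad G:=\Omega\setminus\overline D,$$
and $G$ is assumed to be connected. Since $\Omega$ may have holes, this includes the case of two nearby particles in a container. The outer unit normal of $G$ is denoted by $n$.

Let $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$, $\nu(v)=1+|v|$, and $\av{\Psi}=\int_{\R^3}\Psi M\,dv$. Let $L$ be the linearized collision operator for hard spheres. It is symmetric in $L^2(M\,dv)$, and its kernel is spanned by $1,v_1,v_2,v_3,|v|^2$. If $P$ is the orthogonal projection onto the kernel, then
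\begin{equation}\label{gap}
C_0^{-1}\av{\nu(\Psi-P\Psi)^2}\le\av{\Psi L\Psi}\le C_0\av{\nu\Psi^2};
\end{equation}
see \cite[Chapter 7]{cip}. Set
$$\gamma=\partial G\times\R^3,\qquad \gamma_\pm=\{(x,v)\in\gamma\ |\ \pm v\cdot n>0\},\qquad d\gamma=|v\cdot n|M\,dv\,dS .$$

The velocity of the boundary is $U=a+\omega\times x$ on $\partial D$, where $a,\omega\in\R^3$, and $U=0$ on $\partial\Omega$. The molecules are diffusely reflected. To first order in $U$, the distribution of the gas is $M(1+f)$, where
\begin{equation}\label{main}
\begin{cases}
v\cdot\nabla f+\lambda^{-1}Lf=0,&\mbox{in }G\times\R^3,\\
f=\sigma(x)+v\cdot U,&\mbox{on }\gamma_-,\\
\av{f\,v\cdot n}=U\cdot n,&\mbox{on }\partial G.
\end{cases}
\end{equation}
Here $\lambda$ is the mean free path. The function $\sigma$ is unknown and is determined by the last line, which says that no mass crosses the walls. Solutions are taken in the space
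$$\mathcal X=\Big\{\Psi\ \Big|\ \int_G\av{\nu\Psi^2+\nu^{-1}(v\cdot\nabla\Psi)^2}dx+\int_\gamma\Psi^2d\gamma<\infty\Big\}.$$
The power spent against the force and the torque of the gas is
\begin{equation}\label{defR}
\Res(U):=-\int_{\partial G}\av{(v\cdot U)(v\cdot n)f}dS .
\end{equation}
The Appendix shows that a solution exists and that $\Res(U)$ is the same for all solutions. Thus $\Res$ is a quadratic form in $(a,\omega)$, which we call the resistance. In particular, $\Res(e_3)$ is the drag on a body approaching the wall with unit speed.

For the Stokes system with the no-slip condition, the drag on a sphere is of order $\eps^{-1}$; see Brenner \cite{br}. This rate is not integrable in $\eps$, so a bounded force cannot bring the sphere into contact with the wall. Hillairet \cite{h} and Hillairet and Takahashi \cite{ht} proved that this no-collision paradox persists for the Navier--Stokes equations. Hocking \cite{ho} found that a slip condition reduces the rate to $|\log\eps|$. Rigorous results with slip were given by G\'erard-Varet and Hillairet \cite{gh} and by G\'erard-Varet, Hillairet and Wang \cite{ghw}. We refer to \cite{o} for a survey.

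In a gas, none of these continuum models is valid once $\eps$ is smaller than $\lambda$. In 1996, Sundararajakumar and Koch \cite{sk} inserted the kinetic flow rate between parallel plates, due to Cercignani and Daneri \cite{cd}, into the lubrication approximation. They predicted that the drag between two spheres grows only like $\log\log(\lambda/\eps)$. Their formula is used to compute collision rates of droplets and aerosols, see for example \cite{pkr}. Tangential motions were treated through matched expansions by Li Sing How, Koch and Collins \cite{lkc}.

The derivation in \cite{sk} is formal. It also requires the walls to look parallel over one mean free path, that is, $\lambda\ll\sqrt\eps$, and this always fails shortly before contact. For $\lambda\gg\sqrt\eps$, it was observed in \cite{sk} that the relation between flux and pressure becomes nonlocal, and scalings were obtained from an analysis of two cylinders. See also Doi \cite{doi} on the effect of curvature. The related rigorous works of B\"orgers, Greengard and Thomann \cite{bgt} and of Chen, Chen, Liu and Sone \cite{ccls} concern parallel plates. To our knowledge, the blow up rate of $\Res$ has not been proved in either regime, and its coefficient in the second regime has not been determined.

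Here we settle both regimes, for arbitrary shapes satisfying \eqref{geom} and all rigid motions. Define
\begin{equation}\label{cA}
c_A:=\frac{(2\pi)^{3/2}}{\tr A\,\sqrt{\det A}},
\end{equation}
\begin{equation}\label{Lambda}
\Lambda:=\log(1+T)+\log\Big(1+\frac{T}{1+|\log\lambda|}\Big),\qquad T:=\max\Big\{0,\log\frac\lambda\eps\Big\}.
\end{equation}

\begin{theorem}\label{thm1}
Assume \eqref{geom}. For all $0<\eps\le\eps_0$, $0<\lambda\le1$ and $a,\omega\in\R^3$,
\begin{equation}\label{mainest}
\big|\Res(U)-c_A\,a_3^2\,\Lambda\big|\le C\big(|a|^2+|\omega|^2\big)\frac{\lambda}{\eps+\lambda},
\end{equation}
where $C$ is a universal constant.
\end{theorem}

A constant is called universal if it is determined by $\Omega$, $D_0$ and $C_0$. It is thus independent of both $\eps$ and $\lambda$. The letter $C$ and the symbol $O(\cdot)$ refer to such constants unless we say otherwise. Any fixed $\lambda>1$ is also covered, after multiplying $L$ by a constant.

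The two regimes are contained in \eqref{Lambda}:
\begin{equation}\label{regimes}
\Lambda=\begin{cases}
\log\big(1+\log(\lambda/\eps)\big)+O(1),&\lambda^2\le\eps\le\lambda,\\[2pt]
2\log(1+|\log\eps|)-\log(1+|\log\lambda|)+O(1),&\eps\le\lambda^2 .
\end{cases}
\end{equation}
The first line is the law of \cite{sk}. The second gives, for fixed $\lambda$,
$$\Res(e_3)=2c_A\log|\log\eps|+O_\lambda(1)\qquad\mbox{as }\eps\to0,$$
which is twice the value obtained by extrapolating the first. For spheres of radii $r_1,r_2$ we have $c_A=\sqrt2\,\pi^{3/2}(r_1r_2)^2/(r_1+r_2)^2$. Motions with $a_3=0$, such as sliding and rolling, meet a bounded resistance. Since the viscosity of the gas is of order $\lambda$, the error in \eqref{mainest} has the size of the Stokes drag at distance $\eps+\lambda$.

Suppose now that a body of mass $M_0>0$ translates along $e_3$ and is pushed towards the wall by a constant force $F_0>0$. In the quasi-steady approximation, its distance from the wall satisfies
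\begin{equation}\label{ode}
M_0\ddot\eps+\Res_\eps(e_3)\,\dot\eps=-F_0,\qquad 0<\eps(0)\le\eps_0,\quad\dot\eps(0)\le0 .
\end{equation}

\begin{corollary}\label{cor}
If a solution of \eqref{ode} is positive on $[0,t_*)$, then $t_*\le C/F_0+\sqrt{2M_0\eps_0/F_0}$.
\end{corollary}

So the no-collision paradox is absent from this model. The corollary concerns \eqref{ode} only; we do not treat the nonlinear Boltzmann equation in a moving domain.

The plan is the following. Section 2 contains two variational inequalities for $\Res$, and reduces Theorem \ref{thm1} to Proposition \ref{prop}, which provides two test functions. These are constructed in Sections 3 and 4. In Section 5 we allow partially specular walls and several moving bodies. The solvability of the boundary value problems is checked in the Appendix.

\section{Outline of the proof of Theorem \ref{thm1} and two variational inequalities}

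The reason for \eqref{Lambda} is as follows. Where the gap has width $s\ll\lambda$, the gas is carried outwards by molecules which fly from one wall to the other. Every dyadic range of flight lengths above $s$ contributes equally. The flights are cut off by collisions at length $\lambda$, and by the curvature of the walls at length $\sqrt s$. The conductance of the gap is therefore about
$$(2\pi)^{-1/2}s^2\log\frac{\min\{\lambda,\sqrt s\}}{s}.$$
To make this rigorous, we bound $\Res$ from both sides with test functions adapted to the flights.

We call $\Psi\in\mathcal X$ \emph{admissible} if $P(v\cdot\nabla\Psi)=0$ and
$$\cB(\Psi):=\frac1\lambda\int_G\av{\Psi L\Psi}dx+\lambda\int_G\av{(v\cdot\nabla\Psi)^2}dx<\infty .$$
Note that $\cB^{1/2}$ is a seminorm. The words even and odd refer to the variable $v$. The next lemma is a variant of the variational principle of Cercignani \cite{c}. Two-sided variational bounds were used for transport coefficients in \cite{jsw} and for the Stokes drag in \cite{gh}.

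\begin{lemma}\label{lem_var}
We have $\Res(U)\ge0$. If $\psi$ is admissible and odd, and $\av{\psi\,v\cdot n}=U\cdot n$ on $\partial G$, then
\begin{equation}\label{upper}
\Res(U)\le2\int_{\gamma_+}(\psi-v\cdot U)^2d\gamma+C\cB(\psi).
\end{equation}
If $\Phi$ is admissible and even, and $\phi\in L^2(\partial G)$, then
\begin{equation}\label{lower}
\Res(U)\ge-2\int_{\partial G}\phi\,U\cdot n\,dS-4\int_{\gamma_+}(v\cdot U)(\Phi-\phi)\,d\gamma-2\int_{\gamma_+}(\Phi-\phi)^2d\gamma-C\cB(\Phi).
\end{equation}
\end{lemma}

\begin{proof}
On the boundary, write $f=\sigma+v\cdot U+q\one_{\gamma_+}$. The last line of \eqref{main} becomes
\begin{equation}\label{qzero}
\int_{v\cdot n>0}q\,(v\cdot n)M\,dv=0,
\end{equation}
and \eqref{defR} becomes
\begin{equation}\label{Rq}
\Res=-\int_{\partial G}\sigma\,U\cdot n\,dS-\int_{\gamma_+}q\,(v\cdot U)\,d\gamma .
\end{equation}
For $\Psi\in\mathcal X$, Green's formula gives
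\begin{equation}\label{green}
I(\Psi):=\int_{\partial G}\av{f\Psi\,v\cdot n}dS=\int_G\av{f\,v\cdot\nabla\Psi}dx-\frac1\lambda\int_G\av{\Psi Lf}dx .
\end{equation}
By \eqref{qzero} and \eqref{Rq}, $I(f)=-2\Res+\int_{\gamma_+}q^2d\gamma$. Taking $\Psi=f$ in \eqref{green}, we obtain
\begin{equation}\label{energy}
\Res=\frac12\int_{\gamma_+}q^2d\gamma+\mathcal D,\qquad \mathcal D:=\frac1\lambda\int_G\av{fLf}dx\ge0 .
\end{equation}
If $\Psi$ is admissible, then $\av{f\,v\cdot\nabla\Psi}=\av{(f-Pf)\,v\cdot\nabla\Psi}$. Hence \eqref{gap} and \eqref{green} give $|I(\Psi)|\le C\mathcal D^{1/2}\cB(\Psi)^{1/2}$. With \eqref{energy}, it follows that for every $H\in L^2(\gamma_+)$,
\begin{equation}\label{CS}
2\Big(\int_{\gamma_+}qH\,d\gamma-I(\Psi)\Big)\le\Res+2\int_{\gamma_+}H^2d\gamma+C\cB(\Psi).
\end{equation}

Since $\psi$ is odd, $I(\psi)=\int_{\partial G}\sigma\,U\cdot n\,dS+\int_{\gamma_+}q\psi\,d\gamma$. By \eqref{Rq},
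$$\Res=\int_{\gamma_+}q(\psi-v\cdot U)\,d\gamma-I(\psi).$$
Since $\Phi$ is even, we find with the help of \eqref{qzero} that
$$-\int_{\partial G}\phi\,U\cdot n\,dS-2\int_{\gamma_+}(v\cdot U)(\Phi-\phi)\,d\gamma=\int_{\gamma_+}q(\Phi-\phi)\,d\gamma-I(\Phi).$$
Applying \eqref{CS} to these two identities gives \eqref{upper} and \eqref{lower}.
\end{proof}

From now on we normalize $|a|+|\omega|=1$, and we write
$$V:=-a_3,\qquad \rho:=\frac{\lambda}{\eps+\lambda}.$$

\begin{prop}\label{prop}
In the setting of Theorem \ref{thm1}, there is an admissible odd function $\psi$ with $\av{\psi\,v\cdot n}=U\cdot n$ on $\partial G$, such that
\begin{equation}\label{psi_est}
2\int_{\gamma_+}(\psi-v\cdot U)^2d\gamma\le c_AV^2\Lambda+C\rho,\qquad\cB(\psi)\le C\rho .
\end{equation}
If $\eps\le\lambda$, there are also an admissible even function $\Phi$ and a function $\phi\in C(\overline G)$ such that
\begin{equation}\label{phi_lin}
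-\int_{\partial G}\phi\,U\cdot n\,dS=c_AV^2\Lambda+O(1),
\end{equation}
\begin{equation}\label{Phi_bd}
2\int_{\gamma_+}(\Phi-\phi)^2d\gamma\le c_AV^2\Lambda+C,\qquad\int_{\gamma_+}|v|\,|\Phi-\phi|\,d\gamma\le C,
\end{equation}
\begin{equation}\label{Phi_bulk}
\cB(\Phi)\le C .
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm1}, assuming Proposition \ref{prop}]
The upper bound follows from \eqref{upper} and \eqref{psi_est}. If $\eps>\lambda$, then $\Lambda=0$ and the lower bound follows from $\Res\ge0$. If $\eps\le\lambda$, then $\rho\ge1/2$, and \eqref{lower} together with \eqref{phi_lin}--\eqref{Phi_bulk} gives
$$\Res\ge2c_AV^2\Lambda-c_AV^2\Lambda-C\rho .\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\ddot\eps<0$ whenever $\dot\eps=0$, we have $\dot\eps\le0$ at all times. By Theorem \ref{thm1},
$$\Res_\eps(e_3)\le\overline\Res(\eps):=C+C\log(1+|\log\eps|),$$
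and $\overline\Res$ is integrable on $(0,\eps_0)$. Integrating $M_0\ddot\eps\le-F_0-\overline\Res(\eps)\dot\eps$ gives $M_0\dot\eps\le C-F_0t$. Hence $0<M_0\eps(t)\le M_0\eps_0+Ct-F_0t^2/2$ on $[0,t_*)$, which implies the bound.
\end{proof}

We close this section with two standard facts about free transport. For $x\in\overline G$ and $v\ne0$, let
$$t_\pm=\sup\{t\ge0\ |\ x\pm sv\in G\mbox{ for }0<s<t\},\qquad x_\pm=x\pm t_\pm v .$$
The segment $[x_-,x_+]$ is the \emph{chord} of $(x,v)$. Chords tangent to $\partial G$ form a null set and are ignored. First, the map $(x_+,v)\mapsto(x_-,v)$ from $\gamma_+$ to $\gamma_-$ preserves $d\gamma$. Second, if $\Psi\ge0$ is constant along chords for each $v$, then
\begin{equation}\label{santalo}
\int_G\av{\Psi}dx=\int_{\gamma_\pm}\frac{|x_+-x_-|}{|v|}\,\Psi\,d\gamma .
\end{equation}
Both follow from Fubini's theorem, applied to the lines parallel to $v$.

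\section{Construction and estimates of $\psi$}

\subsection{Chords in the narrow region}

We begin with notation that is also used in Section 4. The width of the gap and its quadratic approximation are
$$\delta(x'):=\eps+h_1(x')-h_2(x'),\qquad d(x'):=\eps+\tfrac12x'\cdot Ax'.$$
Choose a small universal $r_0$ so that the graphs of $h_1,h_2$ describe the boundaries for $|x'|<3r_0$, and so that $d/2\le\delta\le2d\le2$ there. The narrow region is
$$\cN:=\{x\ |\ h_2(x')\le x_3\le\eps+h_1(x'),\ |x'|<2r_0\}\subset\overline G .$$
Its upper wall is $\Gamma^+\subset\partial D$ and its lower wall is $\Gamma^-\subset\partial\Omega$. In $\cN$,
\begin{equation}\label{basic}
|\delta-d|\le Cd^{3/2},\qquad|x'|+|\nabla h_1|+|\nabla h_2|\le C\sqrt d,\qquad|\nabla\sqrt d|\le C .
\end{equation}
Polar coordinates in the variable $A^{1/2}x'$ give, for any $Y\ge0$,
\begin{equation}\label{polar}
\begin{aligned}
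\int_{\R^2}Y(d)\,dx'&=\frac{2\pi}{\sqrt{\det A}}\int_\eps^\infty Y(s)\,ds,\\
\int_{\R^2}|Ax'|^2Y(d)\,dx'&=\frac{2\pi\tr A}{\sqrt{\det A}}\int_\eps^\infty(s-\eps)Y(s)\,ds .
\end{aligned}
\end{equation}
Define
$$\ell(s):=\min\{\lambda,\sqrt s\},\qquad m(s):=\max\Big\{1,\log\frac{\ell(s)}s\Big\}.$$
When no argument is shown, $\ell$ and $m$ are evaluated at $d=d(x')$. The function $m$ is nonincreasing, and
\begin{equation}\label{mprop}
m(s)\le m(t)\Big(1+\log\frac ts\Big)\quad\mbox{for }s\le t,\qquad\sqrt s\,m(s)\le C\quad\mbox{for }s\le1 .
\end{equation}
In particular, $\ell$ and $m$ change by at most a factor $2$ when $s$ is doubled.

\begin{lemma}\label{lem_int}
We have
\begin{equation}\label{int1}
\int_\eps^1\frac{\lambda\,ds}{(\lambda+s)\,s\,m(s)^2}\le C\rho .
\end{equation}
If $\eps\le\lambda$ and $c\in(0,1]$ is a universal constant, then
\begin{equation}\label{int2}
\int_\eps^\infty\one_{\{s\le c\lambda\}}\frac{s-\eps}{s^2m(s)}\,ds=\Lambda+O(1).
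\end{equation}
\end{lemma}

\begin{proof}
The range $s\ge\max\{\eps,\lambda\}$ contributes at most $\lambda/\max\{\eps,\lambda\}\le2\rho$ to \eqref{int1}. The remaining range is present only if $\eps\le\lambda$, and then $\rho\ge1/2$. There we put $s=\lambda e^{-t}$ and $t_0=|\log\lambda|$, so that
$$m=\max\{1,\min\{t,(t+t_0)/2\}\}\ge\max\{1,t/2\}.$$
Thus $\int_0^\infty m^{-2}dt\le C$, which proves \eqref{int1}.

Since $\eps\int_\eps^\infty s^{-2}ds=1$, the left side of \eqref{int2} equals $\int_0^Tm^{-1}dt+O(1)$. For $t\ge2$,
$$\frac1t+\frac1{t+t_0}-\frac1m=\begin{cases}\frac1{t+t_0},&t\le t_0,\\[2pt] \frac{t_0}{t(t+t_0)},&t\ge t_0.\end{cases}$$
The integral of the right side is at most $2\log2$. Replacing $t$ by $1+t$ in the first two fractions changes their integrals by $O(1)$, and \eqref{int2} follows.
\end{proof}

For a velocity $v$ we write $p:=v'/|v_3|\in\R^2$. Let $-1\le j\le2$ and $Y\ge0$. The substitution $v=|v_3|(p,\pm1)$ gives
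\begin{equation}\label{dirs}
\begin{aligned}
\av{|v|^jY(|p|)}&\le C\int_{\R^2}\frac{Y(|p|)}{(1+|p|)^3}\,dp,\\
\av{|v|^j\,|v\cdot n|\,Y(|p|)}&\le C\int_{\R^2}\frac{(1+\sqrt d\,|p|)\,Y(|p|)}{(1+|p|)^4}\,dp\qquad\mbox{on }\Gamma^\pm .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem_chord}
For every sufficiently small universal $\kappa_0>0$, the following holds at points $x\in\cN$ with $d=d(x')\le\kappa_0$.

(i) If $|p|\le2\kappa_0/\sqrt d$, then the chord of $(x,v)$ joins $\Gamma^+$ to $\Gamma^-$, and $d/2\le d(y')\le2d$ at each of its points $y$. Its vertical height $\tau$ satisfies
$$|\tau/d-1|\le C\sqrt d\,(1+|p|)\le1/2 .$$

(ii) If $x\in\Gamma^+$, $y\in\Gamma^-$, and $z:=y'-x'$ satisfies $|z|\le\kappa_0\sqrt d$, then $[x,y]$ is a chord as in (i). Moreover the function
$$k(x',z):=\frac{\big[(x-y)\cdot(-\nabla h_1(x'),1)\big]\,\big[(x-y)\cdot(-\nabla h_2(y'),1)\big]}{|x-y|^4}$$
satisfies
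\begin{equation}\label{kernel}
k(x',z)=\frac{d^2}{(d^2+|z|^2)^2}\Big(1+O\Big(\sqrt d+\frac{|z|}{\sqrt d}\Big)\Big),
\end{equation}
where the last factor lies in $[1/2,2]$.
\end{lemma}

\begin{proof}
Reversing $v$ if necessary, we parametrize the line as $x+t(p,-1)$. For $|t|\le2d$ the horizontal displacement is at most $4\kappa_0\sqrt d$. By \eqref{basic}, $d(x'+tp)\in[d/2,2d]$. Also, the height of the line above either graph has $t$-derivative $-1+O(\sqrt d\,|p|)$. At $t=0$ the heights above $\Gamma^-$ and $\Gamma^+$ are nonnegative and nonpositive respectively, and they differ by $\delta(x')$. So each of them vanishes exactly once for $|t|\le2d$, and the two zeros are $\delta(x')(1+O(\sqrt d\,|p|))$ apart. This proves (i).

In (ii), by \eqref{basic}, $x_3-y_3$ and both factors in the numerator of $k$ are equal to $d+O(d^{3/2}+\sqrt d\,|z|)$. In particular $d/2\le x_3-y_3\le2d$, so (i) applies and identifies $y$ as the lower endpoint. Formula \eqref{kernel} follows as well.
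\end{proof}

Fix $\kappa_0$, and then a universal $\kappa>0$ which is much smaller. Let $\Sigma:=\{x'\ |\ d(x')\le4\kappa\lambda\}$. On $\Sigma$ we have $\ell/d\ge(4\kappa)^{-1/2}$, so $m=\log(\ell/d)$ is large. By \eqref{polar} and \eqref{int1},
\begin{equation}\label{err}
\int_\Sigma\frac{dx'}{d\,m^2}\le C .
\end{equation}
Nearly all error terms below are reduced to this integral.

Let $\cG$ be the family of chords in Lemma \ref{lem_chord}(ii) with
$$d(x')\le2\kappa\lambda,\qquad|z|\le\kappa_0\,\ell(d(x')).$$
These chords have length at most $\lambda$. On each of the walls $\Gamma^+$ and $\Gamma^-$, the elements of $\gamma_+$ whose chords lie in $\cG$ are parametrized by $(x',z,|v|)$. Expressing the solid angle through the surface element at the opposite endpoint, we find on both walls
\begin{equation}\label{measure}
d\gamma=|v|^3M\,d|v|\ k(x',z)\,dx'dz,\qquad\beta:=\int_0^\infty|v|^3M\,d|v|=\frac1{\pi\sqrt{2\pi}} .
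\end{equation}
Finally, we fix a smooth function $\chi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$.

\subsection{Estimates of the flux carried by chords}

We look for $\psi$ in the form $\psi_1+v\cdot u(x)$, where $\psi_1$ is constant along chords. Put
$$B_0(x'):=\frac{V}{\tr A}\,Ax',\qquad b(x'):=\chi\Big(\frac d{\kappa\lambda}\Big)B_0(x').$$
Thus $\dv B_0=V$, and $B_0$ is the main part of the horizontal flux expelled by the body. For $x'\in\Sigma$ define
$$\eta(x',t):=\Big(1-\chi\Big(\frac t{2d}\Big)\Big)\chi\Big(\frac t{\kappa_0\sqrt d}\Big)\chi\Big(\frac t{\kappa_0\lambda}\Big),\qquad\mu(x'):=\int_0^\infty\eta(x',t)\frac{dt}t .$$
The function $\eta$ is supported in $d\le t\le\kappa_0\ell$ and equals $1$ for $2d\le t\le\kappa_0\ell/2$. Since $\kappa$ is small,
\begin{equation}\label{mu}
m/2\le m-\log(4/\kappa_0)\le\mu\le m .
\end{equation}
We spread the flux $b$ over these lengths by setting
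$$F(x',z):=\frac{(b(x')\cdot z)\,\eta(x',|z|)}{\pi\mu(x')\,|z|^4},$$
extended by zero for $x'\notin\Sigma$. This function is smooth and compactly supported, and
\begin{equation}\label{moments}
\int_{\R^2}F\,dz=0,\qquad\int_{\R^2}zF\,dz=b .
\end{equation}
Each $x'$-derivative of $b$, $\eta$ or $1/\mu$ costs a factor $Cd^{-1/2}$. Hence
\begin{equation}\label{Fder}
|\nabla_{x'}^jF(x',z)|\le\frac{Cd^{(1-j)/2}}{m|z|^3}\,\one_{\{d\le|z|\le\kappa_0\ell\}},\qquad0\le j\le3 .
\end{equation}
If the chord of $(x,v)$ belongs to $\cG$ and has parameters $(\hat x',z)$, let
$$\psi_1(x,v):=-\operatorname{sgn}(v_3)\,\frac{F(\hat x',z)}{2\beta k(\hat x',z)} .$$
Otherwise let $\psi_1(x,v):=0$. Then $\psi_1$ is bounded and odd, and $v\cdot\nabla\psi_1=0$. We also define
$$B_1(y'):=\int_0^1\!\!\int_{\R^2}z\,F(y'-sz,z)\,dz\,ds,$$
which is supported in $\{d\le2\kappa\lambda\}$.

\begin{lemma}\label{lem_psi1}
We have
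\begin{equation}\label{flux1}
\av{\psi_1\,v\cdot n}dS=-\dv B_1\,dx'\quad\mbox{on }\Gamma^-,\qquad\av{\psi_1\,v\cdot n}=0\quad\mbox{on }\partial G\setminus\Gamma^-,
\end{equation}
\begin{equation}\label{B1}
|\nabla^j(B_1-b)|\le Cd^{(1-j)/2}m^{-1},\qquad0\le j\le2,
\end{equation}
and
\begin{equation}\label{cost1}
2\int_{\gamma_+}\psi_1^2\,d\gamma\le c_AV^2\Lambda+C\rho,\qquad\cB(\psi_1)\le C\rho .
\end{equation}
\end{lemma}

\begin{proof}
If $\eps>\lambda$, then $F=0$. So we may assume $\eps\le\lambda$, and then $\rho\ge1/2$.

\medskip\noindent{\bf STEP 1.} Proof of \eqref{flux1} and \eqref{B1}.

Since $\psi_1$ is odd, its flux is twice the integral over $v\cdot n>0$. By \eqref{measure}, the flux per unit horizontal area is $-\int F(x',z)\,dz=0$ on $\Gamma^+$. On $\Gamma^-$ it is
$$\int F(y'-z,z)\,dz=\int\big(F(y'-z,z)-F(y',z)\big)dz=-\dv B_1(y').$$
Next, by \eqref{moments},
$$(B_1-b)(y')=\int_0^1\!\!\int z\,\big(F(y'-sz,z)-F(y',z)\big)\,dz\,ds .$$
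Where the integrand is not zero, $d$ is comparable to $d(y')$ on the segment from $y'-z$ to $y'$. So \eqref{Fder} gives
$$|\nabla^j(B_1-b)|\le\frac{Cd^{-j/2}}m\int_{|z|\le\ell}\frac{dz}{|z|}\le\frac{C\ell\,d^{-j/2}}m .$$
Since $\ell\le\sqrt d$, this is \eqref{B1}.

\medskip\noindent{\bf STEP 2.} Proof of \eqref{cost1}.

Adding the contributions of the two walls in \eqref{measure}, we have
$$2\int_{\gamma_+}\psi_1^2\,d\gamma=\iint\frac{F^2}{\beta k}\,dz\,dx'.$$
On the support of $F$ we have $|z|\ge d$, so \eqref{kernel} gives
\begin{equation}\label{kinv}
\frac1k=\frac{|z|^4}{d^2}\Big(1+O\Big(\frac{d^2}{|z|^2}+\frac{|z|}{\sqrt d}\Big)\Big).
\end{equation}
Using polar coordinates in $z$, the inequality $\eta^2\le\eta$, and \eqref{mu}, we obtain
\begin{align*}
\int\frac{F^2}{\beta k}\,dz&\le\frac{|b|^2}{\pi\beta\mu^2d^2}\int_0^\infty\eta\Big(1+\frac{Cd^2}{t^2}+\frac{Ct}{\sqrt d}\Big)\frac{dt}t\\
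&\le\frac{\sqrt{2\pi}\,|b|^2(\mu+C)}{\mu^2d^2}\le\frac{\sqrt{2\pi}\,|b|^2}{d^2m}+\frac C{d\,m^2}.
\end{align*}
By \eqref{polar} and \eqref{int2},
\begin{equation}\label{leading}
\int\frac{\sqrt{2\pi}\,|b|^2}{d^2m}\,dx'\le c_AV^2\int_\eps^\infty\one_{\{s\le\kappa\lambda\}}\frac{s-\eps}{s^2m(s)}\,ds\le c_AV^2\Lambda+C .
\end{equation}
With \eqref{err}, this proves the first estimate in \eqref{cost1}.

The chords on which $\psi_1\ne0$ have length at most $C|z|$. By \eqref{gap}, \eqref{santalo}, \eqref{Fder} and \eqref{kinv},
$$\cB(\psi_1)\le\frac C\lambda\iint|z|\frac{F^2}k\,dz\,dx'\le\frac C\lambda\int_\Sigma\frac1{d\,m^2}\int_{|z|\le\ell}\frac{dz}{|z|}\,dx'\le C,$$
where we used $\ell\le\lambda$ and \eqref{err} in the last step.
\end{proof}

\subsection{Estimates of the remaining flux}

\begin{lemma}\label{lem_u}
There is $u\in C^1(\overline G;\R^3)$ such that
\begin{equation}\label{u_flux}
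\dv u=0\quad\mbox{in }G,\qquad u\cdot n+\av{\psi_1\,v\cdot n}=U\cdot n\quad\mbox{on }\partial G,
\end{equation}
\begin{equation}\label{u_slip}
|u-U|\le\frac{C\lambda}{(\lambda+d)\sqrt d\,m}\quad\mbox{on }\Gamma^\pm,\qquad u=U\quad\mbox{on the rest of }\partial G,
\end{equation}
and
\begin{equation}\label{u_cost}
\int_{\partial G}|u-U|^2dS+\lambda\int_G|\nabla u|^2dx\le C\rho .
\end{equation}
\end{lemma}

\begin{proof}
We write $\nabla'$ and $\dv'$ for derivatives in $x'$.

\medskip\noindent{\bf STEP 1.} Definition of $u$ and proof of \eqref{u_flux}.

For a function $W$ with values in $\R^2$, the field
$$\mathcal CW:=(\partial_3W,-\dv'W)=\curl(W_2,-W_1,0)$$
is divergence free. Its upward flux through a graph $x_3=h(x')$, per unit horizontal area, is $-\dv'[W(x',h(x'))]$. The rigid field $\widehat U(x)=a+\omega\times x$ equals $\mathcal CW_U$, where
$$W_U(x):=B_0(x')+\tfrac12(\omega_2x_1^2,-\omega_1x_2^2)+\int_0^{x_3}\widehat U'(x',t)\,dt .$$
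Let $B(x'):=W_U(x',\eps+h_1(x'))$. Then
\begin{equation}\label{Bflux}
U\cdot n\,dS=-\dv B\,dx'\quad\mbox{on }\Gamma^+,
\end{equation}
and, by \eqref{basic},
\begin{equation}\label{BB0}
|\nabla'^j(B-B_0)|+|\nabla'^j(W_U-B)|\le Cd^{1-j/2}\quad\mbox{in }\cN,\qquad0\le j\le2 .
\end{equation}

As in Bao, Li and Li \cite{bll}, we take an auxiliary function $\xi\in C^2(\overline G)$ which is affine across the gap:
$$\xi=\frac{x_3-h_2(x')}{\delta(x')}\ \mbox{ in }\cN,\qquad\xi=1\ \mbox{ on }\partial D,\qquad\xi=0\ \mbox{ on }\partial\Omega,\qquad\|\xi\|_{C^2(\overline G\setminus\cN)}\le C .$$
In $\cN$ set
$$\vartheta:=1-\chi\Big(\frac{|x'|}{2r_0}\Big)\frac\lambda{\lambda+d},\qquad N:=B-B_1+\vartheta\,(W_U-B).$$
Outside $\cN$ set $\vartheta:=1$, $N:=W_U$ and $B_1:=0$. Define
$$\Theta:=(1-\vartheta)\xi+\vartheta(3\xi^2-2\xi^3),\qquad u:=\mathcal C(N\Theta)-(\dv B_1)e_3 .$$
The profile $\Theta$ gives a plug flow for $d\ll\lambda$ and a parabolic flow for $d\gg\lambda$. Similar profiles are used for the slip condition in \cite{gh}.

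Clearly $\dv u=0$. On $\Gamma^+$ we have $N\Theta=B-B_1$, so the upward flux of $u$ is $-\dv B$. On $\Gamma^-$ we have $N\Theta=0$, so the downward flux of $u$ is $\dv B_1$. On the rest of $\partial G$ we have $\nabla\Theta=0$, and hence $u=U$. Now \eqref{u_flux} follows from \eqref{flux1} and \eqref{Bflux}.

\medskip\noindent{\bf STEP 2.} Proof of \eqref{u_slip} and \eqref{u_cost}.

Write $B-B_1=(B-B_0)+(B_0-b)+(b-B_1)$. The middle term is supported in $\{d\ge\kappa\lambda/2\}$, where $m\le C$. Moreover $|\nabla^j\vartheta|\le Cd^{-j/2}$. By \eqref{mprop}, \eqref{B1} and \eqref{BB0}, we obtain in $\cN$, for $0\le j\le2$,
$$|\nabla'^jN|\le\frac{Cd^{(1-j)/2}}m,\qquad\partial_3N=\vartheta\,\widehat U'.$$
The factor $1/m$ is what we have gained by subtracting the flux of $\psi_1$. Direct differentiation gives
$$|\nabla'^j\Theta|\le Cd^{-j/2},\qquad|\nabla'^j\partial_3\Theta|\le Cd^{-1-j/2},\qquad|\partial_3^2\Theta|\le C\vartheta d^{-2}.$$
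On $\Gamma^\pm$ we have $\partial_3\Theta=(1-\vartheta)/\delta$. Hence
$$u'-U'=(1-\vartheta)\big(N/\delta-U'\big)\quad\mbox{on }\Gamma^\pm,$$
and this satisfies the bound in \eqref{u_slip}. So does $(u-U)\cdot n$, because it is bounded by $|\dv B_1|\le C\one_\Sigma$. Since $|n_3|\ge1/2$ on $\Gamma^\pm$, \eqref{u_slip} follows. The boundary term in \eqref{u_cost} is then estimated by \eqref{polar} and \eqref{int1}.

The same bounds, together with $|\nabla^2B_1|\le Cd^{-1/2}$ and \eqref{mprop}, give
$$|\nabla u|\le\frac{C\vartheta}{d^{3/2}}+\frac C{d\,m}\quad\mbox{in }\cN,\qquad|\nabla u|\le C\quad\mbox{in }G\setminus\cN .$$
Since $\vartheta\le Cd/(\lambda+d)$ in $\cN$, we conclude from \eqref{polar} and \eqref{int1} that
$$\lambda\int_G|\nabla u|^2dx\le C\lambda+C\lambda\int_\eps^1\Big(\frac1{(\lambda+s)^2}+\frac1{s\,m(s)^2}\Big)ds\le C\rho .\qedhere$$
\end{proof}

\begin{proof}[Proof of \eqref{psi_est}]
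Let $\psi:=\psi_1+v\cdot u$. It is odd, and it has the required flux by \eqref{u_flux}. The function $v\cdot\nabla\psi=\sum v_iv_j\partial_iu_j$ is even, and it is orthogonal to $1$ and $|v|^2$ because $\dv u=0$. So $\psi$ is admissible. Since $L(v\cdot u)=0$, \eqref{cost1} and \eqref{u_cost} give $\cB(\psi)\le C\rho$.

In the expansion of $(\psi_1+v\cdot(u-U))^2$, the two squares are estimated by \eqref{cost1} and \eqref{u_cost}. The cross term vanishes if $\eps>\lambda$. Otherwise \eqref{measure}, \eqref{Fder}, \eqref{u_slip} and \eqref{err} give
$$\int_{\gamma_+}|\psi_1|\,|v|\,|u-U|\,d\gamma\le C\iint\frac{|F|}{\sqrt d\,m}\,dz\,dx'\le C\int_\Sigma\frac{dx'}{d\,m^2}\le C\rho .\qedhere$$
\end{proof}

\section{Construction and estimates of $\Phi$}

Throughout this section $\eps\le\lambda$. We first choose an approximate pressure $\phi$, then extend it along chords, and finally correct the extension to make it admissible.

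\subsection{Estimates of $\phi$}

Let $\hat d:=\min\{d,\kappa\lambda\}$ in $\cN$ and $\hat d:=\kappa\lambda$ in $\overline G\setminus\cN$. Define
$$Z(s):=\frac{\sqrt{2\pi}\,V}{\tr A}\int_s^\infty\chi\Big(\frac t{\kappa\lambda}\Big)\frac{dt}{t^2m(t)},\qquad\phi:=Z(\hat d).$$
Thus $\phi$ vanishes outside $\cN\cap\{d\le\kappa\lambda\}$, and in $\cN$ it depends only on $x'$. By \eqref{mprop}, $|Z^{(j)}(s)|\le Cs^{-1-j}/m(s)$ for $0\le j\le2$. Hence $\phi\in C^{1,1}$, and in $\cN$
\begin{equation}\label{phider}
\nabla'\phi=-\frac{\sqrt{2\pi}\,b}{d^2m},\qquad|\nabla^j\phi|\le\frac C{d^{1+j/2}m},\quad0\le j\le2 .
\end{equation}

\begin{proof}[Proof of \eqref{phi_lin}]
By \eqref{Bflux} and \eqref{BB0}, $-U\cdot n\,dS=(V+O(\sqrt d))\,dx'$ on $\Gamma^+$. Also $\int|\phi|\sqrt d\,dx'\le C$ by \eqref{phider}. So \eqref{polar} and Fubini's theorem give
$$-\int_{\partial G}\phi\,U\cdot n\,dS=c_AV^2\int_\eps^\infty\chi\Big(\frac t{\kappa\lambda}\Big)\frac{t-\eps}{t^2m(t)}\,dt+O(1).$$
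Now apply \eqref{int2} with $c=\kappa/2$ and with $c=\kappa$.
\end{proof}

\subsection{Estimates of the extension along chords}

Call a chord \emph{short} if its length is at most $\lambda$, and \emph{long} otherwise. Let $\bar\phi:=Z(\max\{\hat d,\lambda^2\})$ and
$$\Phi_0(x,v):=\begin{cases}\frac12\big(\phi(x_+)+\phi(x_-)\big),&\mbox{if the chord of $(x,v)$ is short},\\ \bar\phi(x),&\mbox{if it is long}.\end{cases}$$
Then $\Phi_0$ is bounded and even, and
\begin{equation}\label{transport0}
v\cdot\nabla\Phi_0=\one_{\rm long}\,v\cdot\nabla\bar\phi .
\end{equation}

We say that $v$ is \emph{steep} at $x\in\cN$ if $d|p|\le\kappa_0\ell/4$. Suppose that $d(x')\le\kappa\lambda$ and that $v$ is steep at $x$. By Lemma \ref{lem_chord}, the chord of $(x,v)$ then belongs to $\cG$, so it is short, and its length is at most $2d(1+|p|)$. Since $\sqrt d\le d/\ell$, \eqref{dirs} gives, for $x'\in\Sigma$ and $-1\le j\le2$,
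\begin{equation}\label{nonsteep}
\av{|v|^j\one_{\rm not\ steep}}\le\frac{Cd}\ell,\qquad\av{|v|^j|v\cdot n|\one_{\rm not\ steep}}\le\frac{Cd^2}{\ell^2}\quad\mbox{on }\Gamma^\pm .
\end{equation}
Define
$$K(x,v):=\frac{\min\{d|p|,\ell\}}{d^{3/2}m}\quad\mbox{if }\hat d(x)<\kappa\lambda,\qquad K(x,v):=0\quad\mbox{otherwise}.$$

\begin{lemma}\label{lem_K}
We have
\begin{equation}\label{major}
|\Phi_0(x,v)-\phi(x)|\le CK(x,v)+C\one_{\rm short}\big(K(x_+,v)+K(x_-,v)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $x,y$ lie on a short chord with direction $v$, and label them so that $\hat d(x)\le\hat d(y)$. We claim that $|\phi(x)-\phi(y)|\le CK(x,v)$. If $\hat d(x)=\kappa\lambda$, both values of $\phi$ vanish. Otherwise let $d=d(x')$. Since $Z$ is monotone and does not change sign,
$$|\phi(x)-\phi(y)|\le|Z(d)|\le\frac C{d\,m}.$$
By \eqref{mprop}, the function $r\mapsto Z(r^2)$ has Lipschitz constant at most $C/(d^{3/2}m)$ on $[\sqrt d,\infty)$. Also $|\hat d(x)^{1/2}-\hat d(y)^{1/2}|\le C|x'-y'|$. Therefore
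$$|\phi(x)-\phi(y)|\le\frac{C\min\{|x'-y'|,\sqrt d\}}{d^{3/2}m}.$$
The minimum is at most $\ell$, because the chord is short. If $v$ is steep at $x$, it is also at most $2d|p|$. If not, then $\ell\le Cd|p|$. This proves the claim, and with it \eqref{major} on short chords.

On a long chord, $\Phi_0-\phi=\bar\phi-\phi$ vanishes unless $\hat d(x)<\min\{\lambda^2,\kappa\lambda\}$. In that case $\ell=\sqrt d$ and $v$ is not steep at $x$, so $|\bar\phi-\phi|\le|\phi|\le C/(d\,m)\le CK(x,v)$.
\end{proof}

\begin{lemma}\label{lem_Phi0}
Estimates \eqref{Phi_bd} and \eqref{Phi_bulk} hold with $\Phi_0$ in place of $\Phi$.
\end{lemma}

\begin{proof}
By \eqref{nonsteep} and \eqref{err}, for $-1\le j\le2$,
\begin{equation}\label{Kns}
\int_\gamma|v|^jK^2\one_{\rm not\ steep}\,d\gamma\le C\int_\Sigma\frac{\ell^2}{d^3m^2}\cdot\frac{d^2}{\ell^2}\,dx'\le C .
\end{equation}

\noindent{\bf STEP 1.} Proof of \eqref{Phi_bd} for $\Phi_0$.

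If a chord is not in $\cG$, then at each of its endpoints either $K=0$ or $v$ is not steep. By \eqref{major} and \eqref{Kns}, these chords contribute at most $C$ to $\int_{\gamma_+}(\Phi_0-\phi)^2d\gamma$. At both endpoints of a chord in $\cG$ we have $|\Phi_0-\phi|=\frac12|\phi(x'+z)-\phi(x')|$. So \eqref{measure} gives
$$2\int_{\gamma_+}(\Phi_0-\phi)^2d\gamma\le\beta\int_\Sigma\int_{|z|\le\kappa_0\ell}\big(\phi(x'+z)-\phi(x')\big)^2k\,dz\,dx'+C .$$
By Taylor's formula and \eqref{phider},
$$\big(\phi(x'+z)-\phi(x')\big)^2\le(z\cdot\nabla'\phi)^2+\frac{C|z|^3}{d^{7/2}m^2}.$$
Using \eqref{kernel}, we find that the inner integral is at most
\begin{align*}
\pi d^2|\nabla\phi|^2\int_0^\ell\frac{t^3}{(d^2+t^2)^2}\Big(1+C\sqrt d+\frac{Ct}{\sqrt d}\Big)dt+\frac{C\ell}{d^{3/2}m^2}
&\le\pi d^2|\nabla\phi|^2(m+C)+\frac C{d\,m^2}\\
&\le\pi d^2m|\nabla\phi|^2+\frac C{d\,m^2}.
\end{align*}
Here we used $\sqrt d\,m\le C$ and $\ell\le\sqrt d$. By \eqref{phider},
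$$\pi\beta d^2m|\nabla\phi|^2=\frac{\sqrt{2\pi}\,|b|^2}{d^2m}.$$
The first estimate in \eqref{Phi_bd} now follows from \eqref{leading} and \eqref{err}. For the second, \eqref{major}, \eqref{dirs} and \eqref{nonsteep} give
$$\int_{\gamma_+}|v|\,|\Phi_0-\phi|\,d\gamma\le C\int_\gamma|v|K\,d\gamma\le C\int_\Sigma\frac{d+d^2/\ell}{d^{3/2}m}\,dx'\le C\int_\Sigma\frac{dx'}{\sqrt d}\le C .$$

\noindent{\bf STEP 2.} Proof of \eqref{Phi_bulk} for $\Phi_0$.

The gradient of $\bar\phi$ is supported in $\{\lambda^2\le d\le\kappa\lambda\}$. There $\ell=\lambda$, and the directions of long chords are not steep. By \eqref{phider}, \eqref{transport0} and \eqref{nonsteep},
$$\lambda\int_G\av{(v\cdot\nabla\Phi_0)^2}dx\le C\lambda\int_\Sigma d\cdot\frac d\lambda\cdot\frac1{d^3m^2}\,dx'\le C .$$

Since $L\phi=0$, we have $\av{\Phi_0L\Phi_0}\le C\av{\nu(\Phi_0-\phi)^2}$. We estimate the terms of \eqref{major} separately. By \eqref{dirs}, $\av{\nu\min\{d|p|,\ell\}^2}\le Cd\,\ell$. Hence
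$$\frac1\lambda\int_G\av{\nu K^2}dx\le\frac C\lambda\int_\Sigma\frac\ell{d\,m^2}\,dx'\le C .$$
By \eqref{santalo},
$$\frac1\lambda\int_G\av{\nu\one_{\rm short}K(x_\pm,v)^2}dx=\int_{\gamma_\pm}\one_{\rm short}\frac{|x_+-x_-|}\lambda\,\frac\nu{|v|}\,K^2\,d\gamma .$$
The directions which are not steep contribute at most $C$, by \eqref{Kns}. By \eqref{dirs}, the steep directions contribute at most
$$\frac C\lambda\int_\Sigma\frac1{d^3m^2}\int_{|p|\le\ell/d}\frac{d(1+|p|)\,d^2|p|^2}{(1+|p|)^4}\,dp\,dx'\le\frac C\lambda\int_\Sigma\frac\ell{d\,m^2}\,dx'\le C .\qedhere$$
\end{proof}

\subsection{Correction of the momentum balance}

Since $v\cdot\nabla\Phi_0$ is odd, we have $P(v\cdot\nabla\Phi_0)=v\cdot w$, where $w(x):=\av{v\,(v\cdot\nabla\Phi_0)}$. The field $w$ is supported in $\cN\cap\{\lambda^2\le d\le\kappa\lambda\}$. By \eqref{phider}, \eqref{transport0} and \eqref{nonsteep},
\begin{equation}\label{west}
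|w|\le\frac C{\lambda\sqrt d\,m}.
\end{equation}
Let $J:=\av{\one_{\{|p|\le1\}}v\otimes v}$, which is a fixed positive definite matrix. Define
$$\Phi_1(x,v):=\frac12\one_{\{|p|\le1\}}\Big(\int_0^{t_+}-\int_{-t_-}^0\Big)\,v\cdot J^{-1}w(x+tv)\,dt .$$
Then $\Phi_1$ is even, and
\begin{equation}\label{transport1}
v\cdot\nabla\Phi_1=-\one_{\{|p|\le1\}}\,v\cdot J^{-1}w,\qquad P(v\cdot\nabla\Phi_1)=-v\cdot w .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop}]
Estimate \eqref{psi_est} was obtained in Section 3, and \eqref{phi_lin} in Section 4.1. Let $\Phi:=\Phi_0+\Phi_1$. By \eqref{transport1}, $P(v\cdot\nabla\Phi)=0$.

Directions with $|p|\le1$ are steep on the support of $w$. By Lemma \ref{lem_chord}, a chord on which $\Phi_1\ne0$ therefore lies in $\cN\cap\{d\le2\kappa\lambda\}$, the values of $d$ along it are comparable, and its length is at most $Cd$. From \eqref{west} and \eqref{major} we get
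$$|\Phi_1|+|\Phi_0-\phi|\le\frac C{\sqrt d\,m}\qquad\mbox{wherever }\Phi_1\ne0 .$$
So \eqref{err} gives
$$\int_{\gamma_+}|\Phi_1|\big(|\Phi_1|+|\Phi_0-\phi|+|v|\big)d\gamma\le C .$$
Since $\Sigma$ has area at most $C\lambda$, we also have
$$\cB(\Phi_1)\le C\int_\Sigma d\Big(\frac1\lambda\cdot\frac1{d\,m^2}+\lambda\cdot\frac1{\lambda^2d\,m^2}\Big)dx'\le C .$$
Together with Lemma \ref{lem_Phi0}, these bounds show that $\Phi$ is admissible and satisfies \eqref{Phi_bd} and \eqref{Phi_bulk}.
\end{proof}

\section{More general boundary conditions}

The same test functions apply in a more general situation. We now let each component of $\partial G$ have its own rigid velocity, and we define $\Res(U)$ by \eqref{defR}. We also replace diffuse reflection by Maxwell's condition with accommodation coefficient $\alpha\in(0,1]$. Write $\Psi^*(x,v):=\Psi(x,v^*)$, where $v^*:=v-2(v\cdot n)n$. The second line of \eqref{main} then becomes
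\begin{equation}\label{maxwell}
f-v\cdot U=(1-\alpha)(f-v\cdot U)^*+\alpha\sigma\qquad\mbox{on }\gamma_- .
\end{equation}
Let $U^\pm$ be the rigid fields of the components containing $\Gamma^\pm$, and let $\|U\|$ be the sum of $|a|+|\omega|$ over all components.

\begin{theorem}\label{thm2}
Let $V:=(U^-(0)-U^+(0))\cdot e_3$. For $0<\eps\le\eps_0$ and $0<\lambda\le1$,
$$\Big|\Res(U)-\frac\alpha{2-\alpha}\,c_AV^2\Lambda\Big|\le C\|U\|^2\frac\lambda{\eps+\lambda},$$
where $C$ may also depend on $\alpha$.
\end{theorem}

\begin{proof}
In this proof constants may depend on $\alpha$. Put $\theta:=\alpha/(2-\alpha)$, and let $\|\cdot\|_+$ be the norm of $L^2(\gamma_+)$.

\medskip\noindent{\bf STEP 1.} The variational inequalities.

We now have $f=\sigma+v\cdot U+q\one_{\gamma_+}+(1-\alpha)q^*\one_{\gamma_-}$ on $\gamma$, and \eqref{qzero} still holds. In the proof of Lemma \ref{lem_var}, each term $\int_{\gamma_+}qH\,d\gamma$ becomes $\int_{\gamma_+}q\,(H-(1-\alpha)H^*)\,d\gamma$, and \eqref{energy} becomes
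\begin{equation}\label{energy2}
\Res=\tfrac12\alpha(2-\alpha)\|q\|_+^2+\mathcal D .
\end{equation}
So \eqref{upper} and \eqref{lower} remain true if $2\|H\|_+^2$, for $H=\psi-v\cdot U$ and $H=\Phi-\phi$, is replaced by
$$Q(H):=\frac2{\alpha(2-\alpha)}\|H-(1-\alpha)H^*\|_+^2 .$$
If $H$ is even or odd, then $\|H^*\|_+=\|H\|_+$. Expanding the square, and using the triangle inequality, we get
\begin{equation}\label{Q}
Q(H)\le2\theta\|H\|_+^2+C\|H-H^*\|_+^2,\qquad Q(H)\le2\theta^{-1}\|H\|_+^2 .
\end{equation}

\medskip\noindent{\bf STEP 2.} Reduction to an estimate of $\psi_1-\psi_1^*$.

The function $f-v\cdot U^-$ solves the problem with boundary velocity $U-U^-$, and it has the same $q$ and $\mathcal D$. By \eqref{energy2} we may assume $U^-=0$, and also $\|U\|\le1$. The components which do not contain $\Gamma^\pm$ are separated from $\cN$ and from all other components by a universal distance. For each of them we add to $u$ the curl of a vector potential of its rigid field, cut off near that component. This costs $C\lambda$ in \eqref{u_cost}. Hence Proposition \ref{prop} remains valid.

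For $\eps\le\lambda$, we apply the modified inequality \eqref{lower} to $(\theta\Phi,\theta\phi)$. The second inequality in \eqref{Q} gives $\Res\ge\theta c_AV^2\Lambda-C$. For $\eps>\lambda$ we use $\Res\ge0$. By the first inequality in \eqref{Q} and by \eqref{u_cost}, the upper bound follows once we show that, for $\eps\le\lambda$,
\begin{equation}\label{refl}
\|\psi_1-\psi_1^*\|_+\le C .
\end{equation}

\medskip\noindent{\bf STEP 3.} Proof of \eqref{refl}.

For $x\in\Gamma^\pm$ with $x'\in\Sigma$, let
$$\tilde\psi:=\frac{b\cdot p}{2\pi\beta\mu\,d}\,\one_{\rm steep},\qquad E:=\frac{1+|p|^2d/\ell}{\sqrt d\,m}\,\one_{\{d|p|\le8\kappa_0\ell\}},$$
and let both vanish on the rest of $\gamma$. By \eqref{dirs} and \eqref{err}, $\int_\gamma E^2d\gamma\le C$. The functions $\psi_1$ and $\tilde\psi$ vanish on $\gamma$ outside the support of $E$, and they are bounded by $C|p|/(\sqrt d\,m)$. So both are bounded by $CE$ when $|p|\le C_1$ or $d|p|\ge\ell/C_1$, for any fixed $C_1$.

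Take $C_1$ large. In the remaining range $v$ is steep, and $\eta=1$ on its chord. If $\hat x$ is the upper endpoint of this chord and $\tau$ is its height, then $z=-\operatorname{sgn}(v_3)\tau p$ and
$$\psi_1=\frac{b(\hat x')\cdot p}{2\pi\beta\mu(\hat x')}\cdot\frac\tau{|z|^4k}.$$
By Lemma \ref{lem_chord} and \eqref{kinv}, the last factor is $d^{-1}(1+O(|p|^{-2}+\sqrt d\,|p|))$. Since $|\nabla(b/\mu)|\le C/m$, the values of $b/\mu$ at $\hat x'$ and at $x'$ differ by at most $Cd|p|/m$. Recalling that $\sqrt d\le d/\ell$, we obtain $|\psi_1-\tilde\psi|\le CE$ in all cases.

On $\Gamma^\pm$ we have $n=\pm e_3+O(\sqrt d)$. Therefore
$$|p(v^*)-p(v)|\le C\sqrt d\,(1+|p|^2)\qquad\mbox{if }\sqrt d\,|p|\le8\kappa_0 .$$
If $v$ and $v^*$ are both steep, this gives $|\tilde\psi-\tilde\psi^*|\le CE$. If exactly one of them is steep, then $|p(v)|$ and $|p(v^*)|$ are both within a factor $4$ of $\kappa_0\ell/(4d)$, and the same bound holds. Since $v\mapsto v^*$ preserves $d\gamma$, \eqref{refl} follows.
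\end{proof}

\section{Appendix: Solvability of the boundary value problems}

Here $\eps$ and $\lambda$ are fixed, and no uniformity is needed. Let
$$P_\gamma g:=\sqrt{2\pi}\int_{v\cdot n>0}g\,(v\cdot n)M\,dv .$$
We use the following result from the $L^2$ theory of Esposito, Guo, Kim and Marra \cite{egkm}, written in our notation.

\begin{lemmaA}
Let $G$ be a bounded connected domain with smooth boundary. Let $S\in L^2(G\times\R^3,M\,dv\,dx)$ and $r\in L^2(\gamma_-)$ satisfy $\int_G\av Sdx=0$ and $\int_{\gamma_-}r\,d\gamma=0$. Then there is a unique $g\in\mathcal X$ with $\int_G\av gdx=0$ such that
$$v\cdot\nabla g+\lambda^{-1}Lg=S\quad\mbox{in }G\times\R^3,\qquad g=P_\gamma g+r\quad\mbox{on }\gamma_- .$$
\end{lemmaA}

\begin{theorem}
Let $U$ be rigid on each component of $\partial G$, and let $0<\alpha\le1$. Then \eqref{main}, with its second line replaced by \eqref{maxwell}, has a solution $f\in\mathcal X$. All solutions in $\mathcal X$ give the same value of $\Res(U)$.
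\end{theorem}

\begin{proof}
By cutting off vector potentials of the rigid fields, we obtain a smooth divergence free field $u_0$ with $u_0=U$ on $\partial G$. Then $S:=-v\cdot\nabla(v\cdot u_0)$ satisfies $\av S=0$. Let $\mathcal Y$ be the closed subspace of those $r\in L^2(\gamma_-)$ for which $\int_{v\cdot n<0}r\,|v\cdot n|M\,dv=0$ almost everywhere on $\partial G$. For $r\in\mathcal Y$, let $g_r$ be given by Lemma A, and put $q_r:=g_r-P_\gamma g_r$ on $\gamma_+$. Green's formula for $g_{r_1}-g_{r_2}$ and the inequality $L\ge0$ give
$$\|q_{r_1}-q_{r_2}\|_{L^2(\gamma_+)}\le\|r_1-r_2\|_{L^2(\gamma_-)} .$$
So $r\mapsto(1-\alpha)q_r^*$ is a contraction of $\mathcal Y$. If $r$ is its fixed point, then $f=v\cdot u_0+g_r$ is a solution, with $\sigma=P_\gamma g_r$.

The difference of two solutions solves the problem with $U=0$. By \eqref{energy2}, it has $q=0$ and lies in the kernel of $L$. The two solutions thus have the same $q$ and the same $\mathcal D$, and hence the same resistance.
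\end{proof}

\end{document}
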